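\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\begin{document}

\begin{center}
{\Large\bf Two-zero textures of the Majorana neutrino mass matrix \\ from the smallest non-invertible selection rules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.8cm}

\begin{abstract}
Oscillation and cosmological data now favor ${\bf A}_1$ and ${\bf A}_2$ among the two-zero textures of the Majorana neutrino mass matrix $M_\nu$, but they do not tell us why two zeros should occur. We examine all selection rules defined by a finite commutative hypergroup, a class containing Abelian symmetries and non-invertible fusion rules, with a single Higgs doublet. We prove that if a rule with at most four labels keeps the charged-lepton mass matrix diagonal and allows three flavors to mix, then $M_\nu$ has exactly two zeros, and they lie in one row. Such a rule exists, and its lepton assignment is essentially unique. The two zeros are thus a consequence of minimality, and current data select ${\bf A}_{1,2}$ among the resulting patterns. The smallest number of labels that enforces a texture through the Weinberg operator is shown to be four for ${\bf A}_{1,2}$ and ${\bf B}_{3,4}$, five for ${\bf B}_{1,2}$, and six for ${\bf C}$. One six-label rule yields all seven patterns, for which seven labels were used before. We also obtain ${\bf A}_{1,2}$ in the type-I seesaw model with three right-handed neutrinos and no extra scalar, where five labels are necessary and sufficient.
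\end{abstract}

\begin{flushleft}
\hspace{0.8cm} PACS number(s): 14.60.Pq, 11.30.Hv
\end{flushleft}

\section{Introduction}

In 2025 and 2026, the JUNO experiment brought the solar oscillation parameters into the era of precision measurements~\cite{JUNO}. The global analyses of December 2026 prefer the normal mass ordering (NO) to the inverted one (IO) by $\Delta\chi^2 \approx 14$ when the atmospheric data are fully included, and their best-fit values of the Dirac phase for NO lie between $\delta \approx 194^\circ$ and $211^\circ$~\cite{NuFit,Valencia}. Meanwhile, cosmology has severely restricted the sum $\Sigma$ of neutrino masses. These results are a stringent test for the two-zero textures of the Majorana mass matrix $M_\nu$, defined in the basis where the charged-lepton mass matrix $M_l$ is diagonal~\cite{FGM,Xing,FXZ}. Of the seven patterns allowed in Ref.~\cite{FXZ}, Zhou~\cite{Zhou} found that ${\bf A}_{1,2}$ and ${\bf B}_{2,4}$ were favored by the data of 2015. With the present cosmological limits, only ${\bf A}_{1,2}$ remain~\cite{Denton,Kitagawa}.

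In all these analyses the two zeros are an input. They can be enforced by ordinary symmetries if the scalar sector is enlarged~\cite{GJLT,Hirsch,AHK}. For example, the $A_4$ models of Ref.~\cite{Zhou} contain three or five Higgs doublets, a Higgs triplet and right-handed neutrinos, and their vacuum alignment is assumed. A different possibility is offered by non-invertible selection rules~\cite{KTZ,Heckman}, which have been applied to fermion mass matrices in Refs.~\cite{KO,KOTU}. The work closest to ours is that of Qu, Jiang and Ding~\cite{QJD}, who studied the $Z_3$ gauging of $Z_N$. They obtained five of the seven patterns for $N = 13$, which is a rule with five labels, and all seven without supersymmetry for $N = 19$, a rule with seven labels. Their type-I seesaw models gave only ${\bf C}$. Both the symmetry models and these fusion rules are constructed case by case, so they leave open how much structure a texture needs, and whether any texture is singled out.

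In this paper, we answer both questions for the whole class of finite commutative selection rules. Our findings are three-fold. First, without assuming any zero, we show that no rule with fewer than four labels is compatible with a diagonal $M_l$ and three-flavor mixing, and that four labels force two zeros in one row of $M_\nu$. These are just the patterns for which Ref.~\cite{Zhou} derived a simple formula for the masses and Majorana phases, and they include the two that survive today. Second, we determine the exact minimal number of labels for each of the seven patterns. In particular, all four patterns of Ref.~\cite{Zhou} follow from a single rule with no field beyond those of the standard model (SM). Third, we realize ${\bf A}_{1,2}$ in the canonical seesaw model with the smallest possible rule. The results are analytical, and the comparison with data is quoted from the literature.

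The remaining sections are arranged as follows. Sec.~2 fixes the notation and turns the selection rules into conditions on $M_l$ and $M_\nu$. The classification and the minimality proofs are given in Sec.~3. Renormalizable realizations are constructed in Sec.~4, and we conclude in Sec.~5.

\section{Two-zero Textures}

Let $\ell_a$ and $E^{\rm c}_a$ be the left-handed lepton doublets and charged antileptons, and let $\Phi$ be the only Higgs doublet. Lepton masses arise from the Yukawa interaction and the Weinberg operator~\cite{Weinberg},
\begin{equation}
-{\cal L} = Y_{ab}\, (\Phi^\dagger \ell_a) E^{\rm c}_b + \frac{1}{2}\kappa_{ab}\, (\ell_a \Phi)(\ell_b \Phi) + {\rm h.c.} \; ,
\label{eq:L}
\end{equation}
so that $M_l$ and $M_\nu$ have the zeros of $Y$ and $\kappa$, respectively. We write $M_{ab}$ for $(M_\nu)_{ab}$, and call $M_\nu$ \emph{connected} if no flavor decouples from the other two. This is required by the observed mixing, and it removes the three patterns with two off-diagonal zeros. With $(a,b,c)$ a permutation of $(e,\mu,\tau)$, the other twelve two-zero patterns form three classes, written in the order $(a,b,c)$ as
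\begin{equation}
{\rm I}: \begin{pmatrix} 0 & 0 & \times \\ 0 & \times & \times \\ \times & \times & \times \end{pmatrix} , \qquad
{\rm II}: \begin{pmatrix} 0 & \times & \times \\ \times & \times & 0 \\ \times & 0 & \times \end{pmatrix} , \qquad
{\rm III}: \begin{pmatrix} 0 & \times & \times \\ \times & 0 & \times \\ \times & \times & \times \end{pmatrix} .
\label{eq:classes}
\end{equation}
Class I gives ${\bf A}_1$, ${\bf A}_2$, ${\bf B}_3$, ${\bf B}_4$, ${\bf D}_1$ and ${\bf D}_2$ for $(a,b) = (e,\mu)$, $(e,\tau)$, $(\mu,e)$, $(\tau,e)$, $(\mu,\tau)$ and $(\tau,\mu)$. Class II gives ${\bf B}_1$, ${\bf B}_2$ and ${\bf E}_3$ for $a = \mu$, $\tau$ and $e$. Class III gives ${\bf C}$ for $c = e$, and ${\bf E}_{1,2}$ otherwise. Since a selection rule does not fix the charged-lepton masses, a rule that produces one member of a class produces all of them.

Following Ref.~\cite{KTZ}, we define a \emph{selection rule} by a finite commutative hypergroup. This is a finite set $X$ of \emph{labels}, with a unit ${\bf 1}$, a conjugation $u \to \bar u$, and a commutative and associative product
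\begin{equation}
uv = \sum_{w \in X} N^w_{uv}\, w \; , \qquad N^w_{uv} = N^{\bar w}_{\bar u \bar v} \geq 0 \; , \qquad N^{\bf 1}_{uv} > 0 \iff v = \bar u \; .
\label{eq:hyper}
\end{equation}
Finite Abelian groups, commutative fusion rings, algebras of conjugacy classes and the $Z_n$ gaugings of $Z_N$ are all of this kind. We write $w \in uv$ if $N^w_{uv} > 0$, and often identify a product with the set of labels occurring in it. Each field carries one label, and its conjugate carries the conjugate label. An operator is allowed if ${\bf 1}$ occurs in the product of its labels. Every allowed coefficient is a free parameter, so a zero always means a forbidden operator. From Eq.~(\ref{eq:hyper}) one gets the reciprocity relation
\begin{equation}
w \in uv \iff {\bf 1} \in u v \bar w \iff u \in w \bar v \; .
\label{eq:rec}
\end{equation}
No product is empty, because $u \in (uv)\bar v$.

Denote the labels of $\ell_a$, $E^{\rm c}_a$ and $\Phi$ by $l_a$, $r_a$ and $h$, and define the sets
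\begin{equation}
T(u) = u h \; , \qquad S(u) = u \bar h = \overline{T(\bar u)} \; , \qquad K = h \bar h \; .
\end{equation}
The selection rule for Eq.~(\ref{eq:L}) then reads
\begin{equation}
Y_{ab} \neq 0 \iff \bar r_b \in S(l_a) \; , \qquad\quad
M_{ab} \neq 0 \iff T(l_a) \cap \overline{T(l_b)} \neq \emptyset \; .
\label{eq:crit}
\end{equation}
Therefore, the $r_a$ can be chosen to make $M_l$ diagonal and nonsingular if and only if each $S(l_a)$ contains a label that belongs to neither of the other two sets $S(l_b)$. We call such a label \emph{private} to $l_a$, and it can serve as $\bar r_a$. In particular, the three $l_a$ are distinct, as are the three $r_a$, so the kinetic terms are diagonal too. An assignment is called \emph{admissible} if the private labels exist and $M_\nu$ is connected. The quarks cause no restriction, since all their Yukawa couplings are allowed when $Q$, $u^{\rm c}$ and $d^{\rm c}$ carry ${\bf 1}$, $\bar h$ and $h$.

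Two simple facts will be used repeatedly. First, Eq.~(\ref{eq:rec}) gives
\begin{equation}
{\bf 1} \in T(u) \iff u = \bar h \; , \qquad\quad u \in K \iff h \in T(u) \iff \bar h \in S(u) \; .
\label{eq:facts}
\end{equation}
Second, an admissible assignment has $K \neq \{{\bf 1}\}$, and hence $h \neq {\bf 1}$. Indeed, suppose that $K = \{{\bf 1}\}$. If $v, v' \in uh$, then $u \in v\bar h$ and $v' \in v \bar h h = \{v\}$. Multiplication by $h$ thus sends labels to single labels, and $M_{ab} \neq 0$ only if $\bar l_b$ is the unique label in $l_a h h$. Each row of $M_\nu$ has at most one nonzero entry, so $M_\nu$ is not connected. For Abelian groups, this is the familiar difficulty of models with one Higgs doublet (see, e.g., Ref.~\cite{Low}).

\section{Analytical Results}

We begin with the smallest rules, making no assumption about zeros in $M_\nu$. The result is the following.

\medskip
\noindent{\bf Statement 1.} {\it No rule with fewer than four labels has an admissible assignment. With four labels, an admissible assignment exists, and every such assignment gives a texture of class I. Up to renaming, one has $X = \{{\bf 1}, x, \bar x, y\}$ with $y = \bar y$, and}
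\begin{equation}
x^2 = \{\bar x, y\} \; , \quad x\bar x = \{{\bf 1}, y\} \; , \quad xy = \{x, \bar x, y\} \; , \qquad h = x \; , \quad (l_a, l_b, l_c) = ({\bf 1}, \bar x, x) \; .
\label{eq:unique}
\end{equation}

Since the $l_a$ are distinct, at least three labels are needed. If there are exactly three, the private labels exhaust $X$, and each $S(l_a)$ is a single label. But $h$ is then one of the $l_a$, so $K = S(h) = \{{\bf 1}\}$, which is not admissible. For four labels there are three cases.
\begin{itemize}
\item All labels are self-conjugate. Here $S = T$. Let $p_a$ be three private labels and $w$ the remaining label, so that $T(l_a) \subseteq \{p_a, w\}$. An off-diagonal entry $M_{ab}$ is nonzero only if both $T(l_a)$ and $T(l_b)$ contain $w$. Connectedness thus requires $T(l_a) = \{p_a, w\}$ for all $a$. By reciprocity, $T(w)$ contains all three $l_a$. Hence $w$ is not one of the $l_a$, whose sets have two elements, and $w \neq {\bf 1}$ because $T({\bf 1}) = \{h\}$. It follows that ${\bf 1}$ is one of the $l_a$. This is impossible, as $T({\bf 1})$ has only one element.

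\item $X = \{{\bf 1}, x, \bar x, y\}$ and $h = y = \bar y$. Again $S = T$. If $y \notin xy$, then $T({\bf 1}), T(y) \subseteq \{{\bf 1}, y\}$ and $T(x), T(\bar x) \subseteq \{x, \bar x\}$. The doublets fall into two nonempty groups that do not mix, so $M_\nu$ is not connected. If $y \in xy$, then $y$ lies in $T({\bf 1})$, $T(x)$ and $T(\bar x)$, while $T(y) \supseteq \{{\bf 1}, x, \bar x\}$. At least two of ${\bf 1}, x, \bar x$ label doublets, so $y$ is not private. As $T({\bf 1}) = \{y\}$, the doublets must carry $x$, $\bar x$ and $y$. But then $x$ has no private label.

\item $X = \{{\bf 1}, x, \bar x, y\}$ and $h = x$, which covers $h = \bar x$ by renaming. Suppose first that the doublets carry $x$, $\bar x$ and $y$. Since $S(x) = K$, the labels private to $\bar x$ and $y$ are two distinct labels outside $K$. The set $K$ is closed under conjugation and larger than $\{{\bf 1}\}$, so $K = \{{\bf 1}, y\}$ and these two labels are $x$ and $\bar x$. By Eq.~(\ref{eq:facts}), $\bar x \in S(y)$ and $x \notin x^2$. Thus $x$ is private to $\bar x$, and $x \notin S(y)$, which means $y \notin x^2$. This leaves $x^2 = \{\bar x\}$. Then $xy \subseteq x(x\bar x) = x^2 \bar x = \bar x^2 = \{x\}$. We arrive at $T(x) = \{\bar x\}$, $T(y) = \{x\}$ and $T(\bar x) = \{{\bf 1}, y\}$, so the doublet labelled $\bar x$ decouples.

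Consequently, one doublet carries ${\bf 1}$, say $l_a = {\bf 1}$. Its private label must be $\bar x$, so Eq.~(\ref{eq:facts}) gives $l_b, l_c \notin K$. This forces $K = \{{\bf 1}, y\}$, and we may take $l_b = \bar x$ and $l_c = x$. Now
\begin{equation}
T(l_a) = \{x\} \; , \qquad T(l_b) = \{{\bf 1}, y\} \; , \qquad T(l_c) = x^2 \subseteq \{\bar x, y\} \; ,
\label{eq:T4}
\end{equation}
from which $M_{aa} = M_{ab} = 0$. Connectedness requires $M_{ac} \neq 0$ and $M_{bc} \neq 0$, namely $x^2 = \{\bar x, y\}$. The entries $M_{bb}$ and $M_{cc}$ are then nonzero, and $M_\nu$ is of class I. The sets $S(l_a) = \{\bar x\}$, $S(l_b) = \{x, y\}$ and $S(l_c) = \{{\bf 1}, y\}$ have the private labels $\bar x$, $x$ and ${\bf 1}$. Finally, $x, \bar x \in xy$ by reciprocity, and $y \in xy$ because $y \in \bar x^2 \subseteq x^2 \bar x = x(x \bar x) = \{x\} \cup xy$.
\end{itemize}
It remains to show that Eq.~(\ref{eq:unique}) is consistent with associativity. Consider
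\begin{equation}
{\cal R}_4: \quad x^2 = 4\bar x + y \; , \quad x\bar x = 7 + 2y \; , \quad xy = 6x + 3\bar x + 4y \; , \quad y^2 = 21 + 12(x + \bar x + y) \; ,
\label{eq:R4}
\end{equation}
together with the conjugate relations, where a number stands for a multiple of ${\bf 1}$. Up to conjugation, there are four nontrivial associativity conditions, and all of them hold:
\begin{align}
x(x\bar x) = x^2 \bar x &= 19x + 6\bar x + 8y \; , & x(xy) = x^2 y &= 21 + 24x + 36\bar x + 28y \; , \nonumber \\
x(\bar x y) = (x\bar x)y &= 42 + 24x + 24\bar x + 31y \; , & (xy)y = x y^2 &= 84 + 93x + 84\bar x + 84y \; .
\end{align}
This proves Statement 1. The algebra ${\cal R}_4$ is known in combinatorics as that of the 36-point association scheme on the cosets of ${\rm PSL}(2,7)$ in ${\rm PSU}(3,3)$~\cite{Iwasaki,GC}, although we do not need this identification.

We turn to the other two classes.

\medskip
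\noindent{\bf Statement 2.} {\it The smallest number of labels that enforces a diagonal $M_l$ and a texture of class I, II or III through Eq.~(\ref{eq:L}) is $4$, $5$ or $6$, respectively. One five-label rule gives both classes I and II, and one six-label rule gives all three.}
\medskip

For the five-label rule, take $X = \{{\bf 1}, x, \bar x, y, z\}$ with $y$ and $z$ self-conjugate, and
\begin{align}
{\cal R}_5: \quad & x^2 = \bar x + y \; , \qquad x \bar x = 1 + z \; , \qquad xy = \bar x + z \; , \qquad xz = x + y + z \; , \nonumber \\
& y^2 = 1 + y + z \; , \qquad yz = x + \bar x + y + z \; , \qquad z^2 = 1 + x + \bar x + y + 2z \; .
\label{eq:R5}
\end{align}
These are the known fusion rules of the triality-zero representations of ${\rm SU}(3)$ at level four, with $(x, \bar x, y, z) = ({\bf 10}, \overline{\bf 10}, {\bf 27}, {\bf 8})$~\cite{GW,BNRW}. Associativity can also be verified directly. One finds $x(xu) = x^2 u$ and $x(\bar x u) = (x \bar x)u$ for every label $u$. The operators of multiplication by $x$ and $\bar x$ therefore commute, and those for $y = x^2 - \bar x$ and $z = x\bar x - 1$ are polynomials in them.

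For the six-label rule, take $X = \{{\bf 1}, g_1, \dots, g_5\}$ with $\bar g_k = g_{6-k}$, and
\begin{equation}
{\cal R}_6: \quad g_j g_k = \begin{cases}
g_{j+k-1} + 2 g_{j+k} \; , & j + k \leq 5 \; , \\
3 + g_1 + g_5 \; , & j + k = 6 \; , \\
2 g_{j+k-6} + g_{j+k-5} \; , & j + k \geq 7 \; .
\end{cases}
\label{eq:R6}
\end{equation}
The conditions in Eq.~(\ref{eq:hyper}) are evident. To see associativity, consider real polynomials in $\omega$ modulo the relation $(1 + 2\omega)\,\omega^5 = 2 + \omega$. They have the basis consisting of $1$ and $g_k = (1 + 2\omega)\,\omega^{k-1}$ for $k = 1, \dots, 5$. The product $g_j g_k = (1 + 2\omega)^2 \omega^{j+k-2}$ gives the first line of Eq.~(\ref{eq:R6}) directly. It equals $g_5 + 2(2 + \omega)$ for $j + k = 6$, and $(2 + \omega)\, g_{j+k-6}$ for $j + k \geq 7$, which are the other two lines.

The assignments are collected in Table~\ref{tab:assign}. In every row, $\bar r_a$ belongs to $S(l_a)$ and to neither of the other two sets, and Eq.~(\ref{eq:crit}) gives the stated class.

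\begin{table}[t]
\begin{center}
\caption{Assignments that enforce a diagonal $M_l$ and a two-zero texture with SM fields only. All triples are in the order $(a,b,c)$ of Eq.~(\ref{eq:classes}).}
\label{tab:assign}
\vspace{0.2cm}
\footnotesize
\setlength{\tabcolsep}{3pt}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c|c|c}
\hline\hline
Rule & Class & $h$ & $l$ & $r$ & $T(l)$ & $S(l)$ \\ \hline
${\cal R}_4$ & I & $x$ & ${\bf 1}, \bar x, x$ & $x, \bar x, {\bf 1}$ & $\{x\}, \{{\bf 1}, y\}, \{\bar x, y\}$ & $\{\bar x\}, \{x, y\}, \{{\bf 1}, y\}$ \\ \hline
${\cal R}_5$ & I & $x$ & ${\bf 1}, \bar x, y$ & $x, y, z$ & $\{x\}, \{{\bf 1}, z\}, \{\bar x, z\}$ & $\{\bar x\}, \{x, y\}, \{x, z\}$ \\
${\cal R}_5$ & II & $x$ & ${\bf 1}, x, y$ & $x, {\bf 1}, \bar x$ & $\{x\}, \{\bar x, y\}, \{\bar x, z\}$ & $\{\bar x\}, \{{\bf 1}, z\}, \{x, z\}$ \\ \hline
${\cal R}_6$ & I & $g_4$ & $g_3, g_4, g_5$ & $g_2, {\bf 1}, g_4$ & $\{g_1, g_2\}, \{g_2, g_3\}, \{g_3, g_4\}$ & $\{g_4, g_5\}, \{{\bf 1}, g_1, g_5\}, \{g_1, g_2\}$ \\
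${\cal R}_6$ & II & $g_3$ & $g_4, g_3, g_1$ & $g_4, {\bf 1}, g_3$ & $\{g_1, g_2\}, \{{\bf 1}, g_1, g_5\}, \{g_3, g_4\}$ & same as $T(l)$ \\
${\cal R}_6$ & III & $g_3$ & $g_2, g_4, g_3$ & $g_2, g_4, {\bf 1}$ & $\{g_4, g_5\}, \{g_1, g_2\}, \{{\bf 1}, g_1, g_5\}$ & same as $T(l)$ \\
\hline\hline
\end{tabular}
\end{center}
\end{table}

The lower bounds for classes I and II follow from Statement 1. We must still exclude class III for five labels. Note that $M_{aa} = 0$ means that $T(l_a)$ contains neither a self-conjugate label nor a conjugate pair. So there is at least one pair of complex (i.e., not self-conjugate) labels.

Suppose that $x, \bar x$ is the only such pair. Then $T(l_a)$ and $T(l_b)$ are $\{x\}$ and $\{\bar x\}$ in some order, and $T(l_c) \supseteq \{x, \bar x\}$. If $h = \bar h$, then $S = T$ and $l_a$ has no private label. We may thus set $h = x$ and order $a, b$ so that $T(l_a) = \{x\}$. If $l_a$ is self-conjugate, then $S(l_a) = \{\bar x\}$, but $\bar x \in S(l_c)$ by Eq.~(\ref{eq:facts}). The choice $l_a = \bar x$ would give ${\bf 1} \in T(l_a)$. Finally, $l_a = x$ gives $x^2 = \{x\}$. In that case $\bar x \in l_b x$ implies $\bar l_b \in x^2$, so $l_b = \bar x$ and ${\bf 1} \in T(l_b)$. Every possibility leads to a contradiction.

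Hence $X = \{{\bf 1}, x, \bar x, y, \bar y\}$, and we may set $h = x$. Let $[uvw]$ be $1$ if ${\bf 1} \in uvw$ and $0$ otherwise, and define
\begin{gather}
\alpha = [xxx] \; , \quad \beta = [xx\bar x] \; , \quad \gamma = [xxy] \; , \quad \gamma' = [xx\bar y] \; , \nonumber \\
\eta = [x\bar x y] \; , \quad \epsilon = [xyy] \; , \quad \epsilon' = [x\bar y\bar y] \; , \quad \zeta = [xy\bar y] \; .
\end{gather}
Writing $u_\alpha$ for a label that is present if and only if $\alpha = 1$, and so on, we have
\begin{align}
T(x) &= \{\bar x_\alpha, x_\beta, \bar y_\gamma, y_{\gamma'}\} \; , & S(\bar x) &= \{x_\alpha, \bar x_\beta, y_\gamma, \bar y_{\gamma'}\} \; , \nonumber \\
T(y) &= \{\bar x_\gamma, x_\eta, \bar y_\epsilon, y_\zeta\} \; , & S(\bar y) &= \{x_\gamma, \bar x_\eta, y_\epsilon, \bar y_\zeta\} \; , \nonumber \\
T(\bar y) &= \{\bar x_{\gamma'}, x_\eta, y_{\epsilon'}, \bar y_\zeta\} \; , & S(y) &= \{x_{\gamma'}, \bar x_\eta, \bar y_{\epsilon'}, y_\zeta\} \; ,
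\end{align}
and $T(\bar x) = S(x) = K = \{{\bf 1}, x_\beta, \bar x_\beta, y_\eta, \bar y_\eta\}$. At least one of $\beta$ and $\eta$ equals $1$. A doublet labelled ${\bf 1}$ can only be $a$ or $b$, and one labelled $\bar x$ can only be $c$. Up to $a \leftrightarrow b$ and $y \leftrightarrow \bar y$, four cases remain.
\begin{itemize}
\item $l_a = {\bf 1}$. Both $T(l_b)$ and $T(l_c)$ must contain $\bar x$, while Eq.~(\ref{eq:facts}) requires $l_b, l_c \notin K$. Neither label can be $\bar x$, since $\bar x \in T(\bar x)$ means $\bar x \in K$. If $\eta = 1$, only $x$ is left for the two doublets. Thus $\eta = 0$ and $\beta = 1$, and we may take $(l_b, l_c) = (y, \bar y)$, with $\gamma = \gamma' = 1$. The condition $M_{cc} \neq 0$ gives $\epsilon' = \zeta = 1$. Then $S(y) = \{x, y, \bar y\} \supseteq S(\bar y)$, so $l_c$ has no private label.

\item $(l_a, l_b, l_c) = (x, y, \bar x)$. The labels private to $y$ and $\bar x$ lie outside $K$, so exactly one of $\beta$ and $\eta$ equals $1$. If $\eta = 1$, these labels are $x$ and $\bar x$. Since $\bar x \in S(y)$, the label $x$ is private to $\bar x$, and $\gamma' = 0$. Moreover, $M_{bb} = 0$ gives $\gamma = 0$. Then $T(x)$ does not meet $K = \{{\bf 1}, y, \bar y\}$, contradicting $M_{ac} \neq 0$. If $\beta = 1$, then $M_{bc} \neq 0$ gives $\gamma = 1$, and $M_{aa} = 0$ gives $\alpha = \gamma' = 0$. Thus $x^2 = \{x, \bar y\}$ and $S(\bar x) = \{\bar x, y\}$. The label $y$ must be private to $\bar x$, so $\zeta = 0$. Now $\bar y \in x^2 \subseteq x(x\bar x)$, whereas $x^2 \bar x = K \cup S(\bar y)$ does not contain $\bar y$. This violates associativity.

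\item The doublets carry $x$, $y$ and $\bar y$. The labels private to $y$ and $\bar y$ lie outside $K$. For $\eta = 1$ they would be $x$ and $\bar x$, but $\bar x \in S(y) \cap S(\bar y)$. So $\eta = 0$ and $\beta = 1$, and the private labels are $y$ and $\bar y$. This leaves $(\zeta, \epsilon, \epsilon') = (0,1,1)$ or $(1,0,0)$. In both cases neither $T(y)$ nor $T(\bar y)$ contains a conjugate pair, so $l_c = x$. In the first case, $\bar y \in xy \subseteq x^2 y$, but $x(xy) \subseteq K \cup T(\bar y) \subseteq \{{\bf 1}, x, \bar x, y\}$. In the second case, $M_{ac}, M_{bc} \neq 0$ give $\gamma = \gamma' = 1$. Then $\bar y \in x^2 \subseteq x(\bar x y)$, but $(x\bar x)y = \{y\} \cup T(y) \cup S(y) = \{x, \bar x, y\}$. Both cases violate associativity.

\item $(l_a, l_b, l_c) = (y, \bar y, \bar x)$. If $\eta = 0$, then $\beta = 1$, and $M_{ac}, M_{bc} \neq 0$ give $\gamma = \gamma' = 1$. Hence $S(\bar x) \supseteq \{\bar x, y, \bar y\}$ and $x \in S(\bar y)$, so $y$ has no private label. If $\eta = 1$, the two diagonal zeros give $\gamma = \gamma' = 0$, namely $x^2 = p\bar x + qx$ with $p, q \geq 0$. The condition $M_{ab} \neq 0$ requires $\zeta = 1$ or $\epsilon = \epsilon' = 1$, so $y$ occurs in $xy$ or in $x\bar y$. Comparing the coefficients of ${\bf 1}$ in $x^2 \bar x = x(x\bar x)$, we get $N^{\bar x}_{x\bar x} = q$. The coefficient of $y$ on the left-hand side is $q N^y_{x\bar x}$. On the right-hand side it is $q N^y_{x\bar x}$ plus a strictly positive contribution from $xy$ or $x\bar y$, which is a contradiction.
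\end{itemize}
This completes the proof of Statement 2. We add four remarks on the implications.
\begin{enumerate}
\item Write $M_\nu = U\, {\rm diag}\{\lambda_1, \lambda_2, \lambda_3\}\, U^{\rm T}$, where $U$ is the mixing matrix and the $\lambda_i$ include the Majorana phases. For class I, Ref.~\cite{Zhou} derived
\begin{equation}
\frac{\lambda_i}{\lambda_3} = \frac{U^*_{ci}\, U_{a3}}{U^*_{c3}\, U_{ai}} \qquad (i = 1, 2) \; .
\label{eq:Zhou}
\end{equation}
By Statement 1, this relation holds, for some ordering of the flavors, in every admissible model with at most four labels. Such a model cannot give a one-zero texture or an unconstrained $M_\nu$.

\item The ordering is selected by data. According to Ref.~\cite{Kitagawa}, ${\bf D}_{1,2}$ are excluded, and ${\bf B}_{3,4}$ need $\Sigma \gtrsim 0.17~{\rm eV}$. The latter conflicts with the $95\%$ limits used there, $\Sigma < 0.113~{\rm eV}$ for NO and $\Sigma < 0.145~{\rm eV}$ for IO. The minimal rule therefore leads to ${\bf A}_1$ or ${\bf A}_2$, with NO, $M_{ee} = 0$ and $\Sigma \approx (0.065 - 0.068)~{\rm eV}$. The same analysis finds $0.6 \lesssim \delta/\pi \lesssim 1.4$ for ${\bf A}_1$, a range containing the present best-fit values, and $\cos\delta \gtrsim 0$ for ${\bf A}_2$. If the strongest $\Lambda$CDM limits, which fall below the minimum allowed by oscillations~\cite{DESI}, are confirmed, all four-label models will be excluded at once.

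\item Three labels do not suffice even if different Higgs doublets appear in the two terms of Eq.~(\ref{eq:L}), as in supersymmetry. A diagonal zero requires $X = \{{\bf 1}, x, \bar x\}$, and a diagonal $M_l$ requires the doublets to carry all three labels. Let $h$ now denote the label in the Weinberg operator. Connectedness demands $K = X$, so we may take $h = x$ with $x \in x^2$. Then $M_\nu$ has one zero if $\bar x \in x^2$, and three zeros otherwise.

\item Non-invertible rules are in general violated by loops~\cite{KTZ,Heckman}. The zeros in Table~\ref{tab:assign} are nevertheless stable in the effective theory of Eq.~(\ref{eq:L}), for the usual reason. With $Y$ diagonal, the renormalizable interactions conserve the three lepton flavor numbers, under which the six operators $(\ell_a \Phi)(\ell_b \Phi)$ have distinct charges. To first order in $\kappa$, no loop can generate an entry that is absent at tree level.
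\end{enumerate}

\section{Seesaw Realization}

We now generate the Weinberg operator by the tree-level exchange of heavy fermions or scalar triplets that obey the same rule. The doublet $\Phi$ remains the only scalar with an independent vacuum expectation value. Such an exchange can produce only entries allowed by Eq.~(\ref{eq:crit}). For a heavy fermion with label $\bar t$, the coupling to $\ell_a \Phi$ requires $t \in T(l_a)$, and its mass partner has label $t$ and couples to $\ell_b \Phi$ only if $\bar t \in T(l_b)$. For a triplet $\Delta$ with label $d$, the couplings $\ell_a \ell_b \Delta$ and $\Delta^\dagger \Phi\Phi$ require $\bar d \in l_a l_b$ and $d \in h^2$, so that ${\bf 1} \in l_a l_b h h$.

A given set of mediators may thus add zeros, but it cannot remove them. Since three zeros are excluded by oscillation data~\cite{Review}, Statement 1 extends to all these models: a viable $M_\nu$ with at most four labels is of class I. For the canonical seesaw model we have a sharper result.

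\medskip
\noindent{\bf Statement 3.} {\it In the type-I seesaw model with three right-handed neutrinos, a nonsingular bare mass matrix $M_{\rm R}$ and one Higgs doublet, five labels are necessary and sufficient to enforce a diagonal $M_l$ and the general texture of class I. Class II cannot be enforced with any number of labels.}
\medskip

For sufficiency, take ${\cal R}_5$ with
\begin{equation}
h = x \; , \qquad (l_a, l_b, l_c) = (x, y, z) \; , \qquad (r_a, r_b, r_c) = ({\bf 1}, \bar x, x) \; ,
\end{equation}
and let the left-handed singlets $N^{\rm c}_{1,2,3}$ carry $(x, \bar x, z)$. The sets $S(l_a) = \{{\bf 1}, z\}$, $S(l_b) = \{x, z\}$ and $S(l_c) = \{\bar x, y, z\}$ make $M_l$ diagonal. From $T(l_a) = \{\bar x, y\}$, $T(l_b) = \{\bar x, z\}$ and $T(l_c) = \{x, y, z\}$, the most general Dirac and Majorana mass matrices are
\begin{equation}
M_{\rm D} = \begin{pmatrix} p_a & 0 & 0 \\ p_b & 0 & s_b \\ 0 & q_c & s_c \end{pmatrix} , \qquad
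M_{\rm R} = \begin{pmatrix} 0 & M_1 & 0 \\ M_1 & 0 & 0 \\ 0 & 0 & M_2 \end{pmatrix} .
\label{eq:MDMR}
\end{equation}
The seesaw formula $M_\nu = -M_{\rm D} M^{-1}_{\rm R} M^{\rm T}_{\rm D}$ gives
\begin{equation}
M_\nu = -\frac{q_c}{M_1} \begin{pmatrix} 0 & 0 & p_a \\ 0 & 0 & p_b \\ p_a & p_b & 0 \end{pmatrix} - \frac{1}{M_2} \begin{pmatrix} 0 & 0 & 0 \\ 0 & s_b^2 & s_b s_c \\ 0 & s_b s_c & s_c^2 \end{pmatrix} .
\label{eq:seesaw}
\end{equation}
The four nonzero entries are independent, so this is the general ${\bf A}_1$ for $(a,b,c) = (e,\mu,\tau)$, and the general ${\bf A}_2$ for $(e,\tau,\mu)$. The zero $M_{aa}$ relies here on the absence of a singlet labelled $y$. The heavy spectrum consists of one Dirac and one Majorana fermion. The flavor composition of the couplings of $N^{\rm c}_1$ is fixed by $M_\nu$ up to a sign,
\begin{equation}
\frac{p_b}{p_a} = \frac{M_{bc} \pm \sqrt{M_{bb} M_{cc}}}{M_{ac}} \; .
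\end{equation}

For necessity, consider four labels, for which Eq.~(\ref{eq:T4}) applies. The entry $M_{ac}$ requires singlets labelled $x$ and $\bar x$, and $M_{bc}$ requires one labelled $y$. With only three singlets, the last one generates the whole $bc$ block, so $M_{bb} M_{cc} = M_{bc}^2$ and the texture is not the general one. For ${\bf A}_{1,2}$ this restricted form is also excluded by data. It implies $(M^{-1}_\nu)_{ee} = \sum_i U^{*2}_{ei}/\lambda_i = 0$, which is impossible for NO because $|U_{e1}|^2 > 1/2$ and $m_1$ is the smallest mass. A fourth singlet, labelled ${\bf 1}$, adds an independent term to $M_{bb}$. Thus ${\cal R}_4$ yields the general ${\bf A}_{1,2}$ with one singlet for each label.

Finally, consider class II. A nonsingular $M_{\rm R}$ pairs singlets with conjugate labels. If all three labels are self-conjugate, $M_{aa}$ vanishes for arbitrary couplings only when $\ell_a$ couples to no singlet, and $M_\nu$ is not connected. Otherwise $M_{\rm R}$ has the form in Eq.~(\ref{eq:MDMR}), and
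\begin{equation}
M_\nu = -\frac{p\, q^{\rm T} + q\, p^{\rm T}}{M_1} - \frac{s\, s^{\rm T}}{M_2} \; ,
\end{equation}
where $p$, $q$ and $s$ are the columns of $M_{\rm D}$. An enforced zero requires each contributing term to vanish. From $M_{aa} = 0$ we get $s_a = 0$ and, without loss of generality, $q_a = 0$. Then $M_{ab}, M_{ac} \neq 0$ require $q_b, q_c \neq 0$. The zero $M_{bc}$ now gives $p_b = p_c = s_b s_c = 0$, so $M_{bb} M_{cc} = 0$ and a third zero appears. This proves Statement 3.

With other mediators, ${\cal R}_5$ covers the remaining patterns as well. For class II, take the assignment in Table~\ref{tab:assign} and four singlets labelled $x$, $\bar x$, $y$ and $z$. The first two generate $M_{ab}$ and $M_{ac}$, while the last two generate $M_{bb}$ and $M_{cc}$. For class III, take $h = y$ and $(l_a, l_b, l_c) = (x, \bar x, y)$, whose private labels are $\bar x$, $x$ and ${\bf 1}$, and add a single triplet labelled $z$. The label $z$ occurs in $x\bar x$, $xy$, $\bar x y$ and $y^2$, but not in $x^2$ or $\bar x^2$. Hence $\Delta^\dagger \Phi\Phi$ is allowed, and the triplet couplings have exactly the pattern ${\bf C}$ for $c = e$. When the choice of mediators is free, the minimal number of labels is therefore four for ${\bf A}_{1,2}$ and ${\bf B}_{3,4}$, and five for ${\bf B}_{1,2}$ and ${\bf C}$.

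The statements of this section hold at tree level. Loops containing the heavy fields can lift the zeros, as in other seesaw models~\cite{HKL}, and we have not computed these corrections. Nor have we derived the rules from a more fundamental theory. The rule ${\cal R}_5$ is that of a known conformal field theory, whereas ${\cal R}_4$ and ${\cal R}_6$ are used only as hypergroups, and we do not claim that they come from fusion categories. The lower bounds on the number of labels apply to any subclass of the rules in Eq.~(\ref{eq:hyper}).

\section{Summary}

We have studied the origin of two-zero textures within all finite commutative selection rules acting on the SM leptons and one Higgs doublet. A diagonal $M_l$ and three-flavor mixing require at least four labels. With exactly four, $M_\nu$ necessarily has two zeros in one row, and the lepton assignment is unique up to renaming. The relation in Eq.~(\ref{eq:Zhou}), previously a consequence of an ansatz, is thus a prediction of the smallest admissible rule. Combined with the published constraints from oscillations and cosmology, this rule leaves only ${\bf A}_1$ and ${\bf A}_2$.

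The other results are the following: (1) The Weinberg operator needs exactly four labels for ${\bf A}_{1,2}$ and ${\bf B}_{3,4}$, five for ${\bf B}_{1,2}$, and six for ${\bf C}$; (2) The five-label rule ${\cal R}_5$ gives all six ${\bf A}$ and ${\bf B}$ patterns without new fields or vacuum alignment, and the six-label rule ${\cal R}_6$ gives all seven; (3) The type-I seesaw model with three right-handed neutrinos realizes ${\bf A}_{1,2}$ with five labels and no fewer, but it can never enforce ${\bf B}_{1,2}$.

Since the four-label models have no alternative texture, they can be decisively tested. Precise measurements of $\delta$ and $\theta_{23}$ will distinguish ${\bf A}_1$ from ${\bf A}_2$ or exclude both. A signal of neutrinoless double-beta decay from light-neutrino exchange, or a firm value of $\Sigma$ away from the narrow predicted range, would likewise rule them out.

\end{document}
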